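\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[citecolor=blue,linkcolor=blue,colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\br}[1]{\llbracket #1\rrbracket}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rstr}{\mathbin{\llcorner}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Orientability of metric manifolds by degree theory]{Orientability of metric manifolds: a short proof by degree theory}
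\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavallucci, Marti, Mondino and Perales proved that the orientations of a degree-regular metric $n$-manifold correspond to the locally integral $n$-cycles of multiplicity one on its rectifiable part, and that on a connected manifold such a cycle generates all the others. We give a short proof of this theorem in full generality. The existence part needs no perturbation theorem for purely unrectifiable sets: by measuring preimages of segments, we show that in almost every fibre of any Lipschitz map to $\R^n$ the points of non-zero local degree lie in the rectifiable part. For the constancy part, we attach to each cycle an integer-valued degree and apply the uniqueness of the Brouwer degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

On an oriented smooth $n$-manifold, the integral of $f\,d\pi_1\wedge\dots\wedge d\pi_n$ can be computed by summing $f$ over the fibres of $\pi$, with the local degrees as weights, and integrating over $\R^n$. This recipe involves no derivatives, so it suggests a definition of integration on a topological manifold with a metric of locally finite Hausdorff $n$-measure. It is less clear that the result is a current. The manifold may contain a purely unrectifiable set of positive measure, and on such a set there are no Lipschitz coordinates in which to compute.

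In this paper we show directly that the purely unrectifiable part never contributes to the sum. Together with a classical characterization of the Brouwer degree, this yields a short proof of the orientability theorem of Cavallucci--Marti--Mondino--Perales \cite[Theorem 1.1]{CMMP}.

\subsection{Orientations of metric manifolds}

Basso--Marti--Wenger \cite{BMW} represented the fundamental class by an integral current, in the sense of Ambrosio--Kirchheim \cite{AK}, for linearly locally contractible metrics of finite volume on closed oriented smooth manifolds. Marti--Soultanis \cite{MS} studied how the existence of this current depends on bounds for the local degree, and Marti \cite{Marti} treated manifolds that have boundary or are non-orientable. The theorem of \cite{CMMP} uses the local currents of Lang \cite{Lang} and requires neither a smooth structure nor compactness or completeness. Its setting is the following.

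Fix $n\geq1$. By a \emph{metric $n$-manifold} we mean a metric space $(X,\dist)$ that is a second-countable topological $n$-manifold without boundary and on which $\haus^n$ is locally finite. A set $A\subseteq X$ is \emph{porous at} $x\in A$ if $\limsup_{z\to x}\dist(z,A)/\dist(z,x)>0$, and \emph{porous} if this holds at all of its points. The manifold $X$ is \emph{degree-regular} if
\begin{itemize}
\item[(R1)] every bi-Lipschitz map from a compact set $K\subseteq X$ into $\R^n$ has a Lipschitz extension to $X$ with local degree $\pm1$ at $\haus^n$-almost every point of $K$;
\item[(R2)] every porous subset of $X$ is $\haus^n$-null.
\end{itemize}
Both conditions pass to open subsets. We write $E$ for the rectifiable part of $X$, $\lambda_E$ for its area factor, and $\mathcal I_{n,\loc}(X)$ for the group of locally integer rectifiable $n$-currents; see Section~\ref{sec:prelim}. A \emph{locally integral $n$-cycle} is an element of this group with zero boundary.

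\begin{theorem}[Orientability of metric manifolds, \cite{CMMP}]\label{thm:main}
A degree-regular metric $n$-manifold $X$ is topologically orientable if and only if some $T\in\mathcal I_{n,\loc}(X)$ satisfies
\begin{equation}\label{eq:main}
\partial T=0,\qquad \norm{T}=\lambda_E\haus^n\rstr E.
\end{equation}
The currents with these properties are in canonical bijection with the orientations of $X$. If $X$ is connected and oriented, the locally integral $n$-cycles are exactly the integer multiples of the current of the orientation.
\end{theorem}

The current $T$ of an orientation is characterized by the identity
\begin{equation}\label{eq:formula}
T(f,\pi)=\int_{\R^n}\sum_{x\in\pi^{-1}(y)}f(x)\deg(\pi,x)\,dy
\end{equation}
for all bounded Borel functions $f$ with compact support and all Lipschitz maps $\pi\colon X\to\R^n$. We also recover the complements proved in \cite[Section 6]{CMMP}: the current $T$ is given by the same formula in rectifiable charts, its support is $X$, and a connected $X$ is orientable as soon as it carries a non-zero locally integral $n$-cycle. See Proposition~\ref{prop:existence} and Theorem~\ref{thm:precise}. We do not revisit the applications to spaces with curvature bounds given in \cite{CMMP}.

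\subsection{Rectifiability and constancy via the degree}

The proofs in \cite{BMW,Marti,CMMP} compute $T(f,\pi)$ by degrees when $\pi$ maps $X\setminus E$ to a null set. They reach general $\pi$ through Bate's perturbation theorem \cite{Bate}. In the setting of Theorem~\ref{thm:main}, that theorem is needed in its later form without a lower density hypothesis \cite{BW}. It also enters the proof that $\spt(T)=X$, through a result of David--Le Donne \cite{DLD}. For the constancy statement, \cite{CMMP} doubles small disks into spheres and invokes the uniqueness of the metric fundamental class \cite[Proposition 4.4]{MS}; compare \cite[Proposition 5.5]{BMW}.

We use none of these results. Two elementary arguments take their place.

The first shows that \eqref{eq:formula} holds for \emph{every} Lipschitz map. Suppose that, locally, $x$ and $x'$ are the only preimages of two nearby values, and that $\deg(\pi,x)\neq0$. Then the preimage of any short path joining the two values has $\haus^1$-measure at least $\dist(x,x')$. Averaging over paths bounds $\dist(x,x')$ by $|\pi(x)-\pi(x')|$ times a maximal function. Thus $\pi$ itself provides bi-Lipschitz charts at the points that contribute to \eqref{eq:formula}; see Proposition~\ref{prop:rectifiable}.

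The second attaches to a cycle $S$ the multiplicity of $\pi_\#(S\rstr U)$ at a point $y$. This integer is additive in $U$ and stable under uniform perturbations of $\pi$. It therefore extends to continuous maps and can be read in a topological chart, where it must be a constant multiple of the Brouwer degree. This gives both the constancy statement and the converse implication in Theorem~\ref{thm:main}.

Several ideas are borrowed. The definition of $T$ by signed rectifiable charts is that of \cite{CMMP}, after \cite{BMW}. Lemma~\ref{lem:chain} is a pointwise version of the chain rule in \cite[Section 5]{CMMP}; see also \cite[Lemma 4.7]{Marti}. Obtaining rectifiability from a maximal function estimate on fibres is modelled on the treatment of slices of normal currents in \cite[Section 7]{AK}, which follows Jerrard--Soner \cite{JS}. Here no current is available beforehand, and the estimate comes from topology. Averaging over a pencil of curves is a standard device, see for instance \cite{Semmes}. Finally, Lemma~\ref{lem:unique} is due to F\"uhrer \cite{Fuhrer} and Amann--Weiss \cite{AW}, and \eqref{eq:degS} imitates Heinz's integral definition of the degree \cite{Heinz}. The compatibility of a metric fundamental class with the local degree already appears in \cite{MS}.

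\subsection{Organization of the paper}

Section~\ref{sec:prelim} lists the standard facts from geometric measure theory that we use. Section~\ref{sec:manifolds} is devoted to the degree and involves no currents. Theorem~\ref{thm:main} is proved in Section~\ref{sec:orientability}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a metric $n$-manifold and $C$ denotes constants depending only on $n$. Open and closed balls are written $B(x,r)$ and $\overline B(x,r)$, and $\omega_n$ is the volume of the unit ball of $\R^n$. The notation $U\Subset X$ means that $U$ is open and has compact closure in $X$. We fix a countable base $\mathcal U$ of such sets.

\subsection{Lipschitz maps}

Lipschitz maps from subsets of a metric space into $\R^n$ extend to the whole space by McShane's theorem. On a compact set they are uniformly dense among continuous maps, by the Stone--Weierstrass theorem. Besides Rademacher's theorem and the Euclidean area formula \cite[3.2.5]{Federer}, we need Eilenberg's inequality \cite[2.10.25]{Federer}: if $A$ is a metric space, $g\colon A\to\R^n$ is Lipschitz and $k\in\{n-1,n\}$, then
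\begin{equation}\label{eq:eilenberg}
\int^*_{\R^n}\haus^{n-k}\bigl(g^{-1}(y)\bigr)\,d\haus^k(y)\leq C\Lip(g)^k\,\haus^n(A).
\end{equation}
The upper integral $\int^*$ is the infimum of the integrals of Borel majorants, and it is countably subadditive. By the case $k=n$, almost every fibre of a Lipschitz map $X\to\R^n$ meets each compact set in finitely many points.

We also recall that, for a finite Borel measure $\mu$ on $\R^n$, the Hardy--Littlewood maximal function $\sup_{s>0}s^{-n}\mu(\overline B(y,s))$ is finite for Lebesgue almost every $y$.

\subsection{Metric currents}

We refer to \cite[Sections 2--4]{Lang} for the following. An $n$-current $S$ is a multilinear functional $S(f,\pi)=S(f,\pi_1,\dots,\pi_n)$ of a compactly supported Lipschitz function $f$ and locally Lipschitz functions $\pi_j$, subject to continuity and locality axioms. By locality it suffices to test globally Lipschitz maps $\pi$. The boundary is
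\[
\partial S(f,\pi_2,\dots,\pi_n)=S(\sigma,f,\pi_2,\dots,\pi_n),
\]
where $\sigma$ is any compactly supported Lipschitz function equal to $1$ on $\spt(f)$. It commutes with push-forwards and with restriction to open subsets. A current is determined by its restrictions to the members of an open cover.

If the mass measure $\norm S$ is locally finite, then $f\mapsto S(f,\pi)$ is integration against a signed Radon measure, and
\begin{equation}\label{eq:massbound}
|S(f,\pi)|\leq\prod_{j=1}^n\Lip(\pi_j)\int_X|f|\,d\norm S.
\end{equation}
In this case $f$ may be any bounded Borel function with compact support, and one sets $(S\rstr U)(f,\pi)=S(\chi_Uf,\pi)$.

\subsection{Rectifiability and integer rectifiable currents}

Consider the compact subsets of $X$ of positive $\haus^n$-measure that admit a bi-Lipschitz embedding into $\R^n$. A maximal disjoint family $\{K_i\}$ of such sets is countable. By inner regularity, its union $E$ contains $\haus^n$-almost all of every such set. This determines $E$ up to a null set, and $E$ is the \emph{rectifiable part} of $X$; by \cite[Lemma 4]{Kirchheim}, Lipschitz images of subsets of $\R^n$ lead to the same notion.

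The \emph{area factor} $\lambda_E(x)$ depends only on the approximate tangent norm of $E$ at $x$, and $n^{-n/2}\leq\lambda_E\leq 2^n/\omega_n$ by \cite[Lemma 9.2]{AK}. An open set $W\subseteq X$ has rectifiable part $E\cap W$, with the same area factor.

A function $\theta\in L^1(\R^n)$ defines the current $\br\theta(f,\pi)=\int\theta f\det D\pi$. If $K\subseteq X$ is compact, $\rho\colon K\to\R^n$ is bi-Lipschitz and $\theta\in L^1(\R^n,\Z)$ vanishes outside $\rho(K)$, the representation formula for the mass \cite[Theorem 9.5]{AK} reads
\begin{equation}\label{eq:mass}
\norm{(\rho^{-1})_\#\br\theta}=|\theta\circ\rho|\,\lambda_E\haus^n\rstr K.
\end{equation}
The group $\mathcal I_{n,\loc}(X)$ consists of the countable sums of such currents whose mass measures have a locally finite sum \cite[Section 8]{Lang}. For $S\in\mathcal I_{n,\loc}(X)$, $U\Subset X$ and Lipschitz $\pi\colon X\to\R^n$, the area formula applied to each summand gives
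\begin{equation}\label{eq:integer}
\pi_\#(S\rstr U)=\br\theta\quad\text{for some }\theta\in L^1(\R^n,\Z).
\end{equation}

\section{Metric manifolds}\label{sec:manifolds}

\subsection{Orientation and degree theory}

A triple $(\pi,U,y)$ is \emph{admissible} if $U\Subset X$, the map $\pi\colon\overline U\to\R^n$ is continuous, and $y\in\R^n\setminus\pi(\partial U)$. We call an integer-valued function $\delta$ on admissible triples a \emph{degree function} if it has the following two properties.
\begin{itemize}
\item[(D1)] If $U_1,U_2\subseteq U$ are disjoint open sets that together contain $\pi^{-1}(y)$, then $\delta(\pi,U,y)=\delta(\pi,U_1,y)+\delta(\pi,U_2,y)$.
\item[(D2)] For fixed $U$, the number $\delta(\pi,U,y)$ is locally constant in $(\pi,y)$, where maps carry the uniform distance.
\end{itemize}
Empty sets are allowed in (D1), so $\delta(\pi,U,y)=0$ if $y\notin\pi(\overline U)$. By (D2), $\delta(\pi,U,\cdot)$ is constant on connected subsets of $\R^n\setminus\pi(\partial U)$, and $\delta(\cdot,U,y)$ is invariant under homotopies that omit $y$ on $\partial U$.

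An orientation of $X$ defines the Brouwer degree $\deg$, which is a degree function and changes sign with the orientation; see \cite[VIII.4]{Dold}. If $x$ is isolated in its fibre, the \emph{local degree} is $\deg(\pi,x):=\deg(\pi,U,\pi(x))$, for any neighbourhood $U\Subset X$ of $x$ with $\overline U\cap\pi^{-1}(\pi(x))=\{x\}$. A chart has local degree $\pm1$, and $\deg(A\pi,x)=\sgn(\det A)\deg(\pi,x)$ for $A\in\mathrm{GL}(n)$. For an admissible triple with finite fibre, (D1) gives
\begin{equation}\label{eq:sum}
\deg(\pi,U,y)=\sum_{x\in U\cap\pi^{-1}(y)}\deg(\pi,x).
\end{equation}

The local degree of a continuous map $\pi\colon X\to\R^n$ is a Borel function of $x$. Indeed, its domain is the union over $U\in\mathcal U$ of the sets $\{x\in U:\overline U\cap\pi^{-1}(\pi(x))=\{x\}\}$. Each of these has $\sigma$-compact complement in $\overline U$, and on each the local degree is locally constant by (D2).

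We include the classical proof that the degree is unique.

\begin{lemma}[\cite{Fuhrer,AW}]\label{lem:unique}
On an oriented manifold homeomorphic to $\R^n$, every degree function $\delta$ equals $k\deg$ for some $k\in\Z$.
\end{lemma}

\begin{proof}
We may assume that the manifold is $\R^n$. For $A\in\mathrm{GL}(n)$ and $a\in U\Subset\R^n$, the number $\delta(y+A(\cdot-a),U,y)$ is independent of $U$ by (D1), and locally constant in $(A,a,y)$ by (D2). Hence it equals a constant $k_+$ when $\det A>0$ and a constant $k_-$ when $\det A<0$.

Let $(\pi,U,y)$ be admissible, with $\pi$ smooth and $y$ a regular value. Restrict to small balls around the preimages of $y$ by (D1), and deform $\pi$ linearly to its first-order Taylor polynomial on each ball. This gives $\delta(\pi,U,y)=N_+k_++N_-k_-$, where $N_\pm$ counts the preimages in $U$ with $\pm\det D\pi>0$. Applying this to the two ends of the homotopy $(z_1^2+s,z_2,\dots,z_n)$, $s\in[-1,1]$, with $U=B(0,2)$ and $y=0$, we find $k_++k_-=0$. Thus $\delta=k_+\deg$ on smooth maps at regular values. Smooth approximation, Sard's theorem and (D2) give the general case.
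\end{proof}

\subsection{Local degree and rectifiability}

We begin with a bound for the average length of the preimage of a segment.

\begin{lemma}\label{lem:segments}
Let $U$ be a metric space and let $\pi\colon U\to\R^n$ be $1$-Lipschitz. Suppose that $y\in\R^n$ and $m>0$ satisfy
\begin{equation}\label{eq:good}
\#\pi^{-1}(y)<\infty\qquad\text{and}\qquad\haus^n\bigl(\pi^{-1}(\overline B(y,s))\bigr)\leq ms^n\quad\text{for all }s>0.
\end{equation}
Then, for every $r>0$,
\[
\int^*_{B(y,r)}\haus^1\bigl(\pi^{-1}([y,z])\bigr)\,dz\leq Cmr^{n+1}.
\]
\end{lemma}

\begin{proof}
For $j\geq0$ put $r_j=2^{-j}r$ and $A_j=\{r_j/2<|\pi-y|\leq r_j\}$. Then $\haus^n(A_j)\leq mr_j^n$, and the map $p=(\pi-y)/|\pi-y|$ is $4/r_j$-Lipschitz on $A_j$. For $v\in\mathbb S^{n-1}$, the set $\pi^{-1}([y,y+rv])$ is the union of the finite set $\pi^{-1}(y)$ and the sets $A_j\cap p^{-1}(v)$. Applying \eqref{eq:eilenberg} with $k=n-1$ to each $p|_{A_j}$, we get
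\[
\int^*_{\mathbb S^{n-1}}\haus^1\bigl(\pi^{-1}([y,y+rv])\bigr)\,d\haus^{n-1}(v)\leq C\sum_{j\geq0}r_j^{1-n}\,mr_j^n=2Cmr.
\]
Since $[y,y+sv]\subseteq[y,y+rv]$ for $0<s<r$, the claim follows in polar coordinates.
\end{proof}

The next proposition is the main step. It does not require degree-regularity.

\begin{proposition}\label{prop:rectifiable}
Let $X$ be an oriented metric $n$-manifold and let $\pi\colon X\to\R^n$ be Lipschitz. For almost every $y\in\R^n$ we have $\deg(\pi,x)=0$ at every $x\in\pi^{-1}(y)\setminus E$.
\end{proposition}

\begin{proof}
We may assume that $\pi$ is $1$-Lipschitz. For $U\in\mathcal U$ and $m\in\mathbb N$, let $G_{U,m}$ be the set of $y$ at which $\pi|_U$ satisfies \eqref{eq:good}. Almost every fibre of $\pi|_U$ is finite, and the maximal function of $\pi_\#(\haus^n\rstr U)$ is finite almost everywhere. Hence $G=\bigcap_U\bigcup_mG_{U,m}$ has full measure in $\R^n$.

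Let $V\subseteq\R^n$ be a ball with rational centre and radius whose concentric triple $3V$ misses $\pi(\partial U)$, and set
\[
F_{U,m,V}=\bigl\{x\in U:\ \pi(x)\in V\cap G_{U,m},\ \ U\cap\pi^{-1}(\pi(x))=\{x\},\ \ \deg(\pi,x)\neq0\bigr\}.
\]
Every $x\in\pi^{-1}(G)$ is isolated in its fibre. If $\deg(\pi,x)\neq0$, then $x$ belongs to one of these countably many sets: choose $U\ni x$ with $\overline U\cap\pi^{-1}(\pi(x))=\{x\}$, and then $m$ and $V$. It therefore suffices to prove that $\pi$ is bi-Lipschitz on each $F=F_{U,m,V}$. Indeed, $\pi$ is then bi-Lipschitz on the compact set $\overline F$, so $F\setminus E$ and $\pi(F\setminus E)$ are null.

Let $x,x'\in F$ be distinct, and put $y=\pi(x)$, $y'=\pi(x')$ and $r=|y-y'|>0$. For $z\in B(y,r)$, the path $\Gamma=[y,z]\cup[z,y']$ lies in $3V$, so it misses $\pi(\partial U)$. For $0<t<\dist(x,x')$ let $U_t=U\cap B(x,t)$, and note that
\[
\partial U_t\subseteq\partial U\cup\{w\in U:\dist(x,w)=t\}.
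\]
Since $x$ and $x'$ are the only preimages of $y$ and $y'$ in $\overline U$, we have
\[
\deg(\pi,U_t,y)=\deg(\pi,x)\neq0,\qquad\deg(\pi,U_t,y')=0.
\]
Thus $\Gamma$ meets $\pi(\partial U_t)$, and so some $w\in U\cap\pi^{-1}(\Gamma)$ satisfies $\dist(x,w)=t$. In other words, the image of $U\cap\pi^{-1}(\Gamma)$ under the $1$-Lipschitz function $\dist(x,\cdot)$ contains the interval $(0,\dist(x,x'))$. Consequently
\[
\dist(x,x')\leq\haus^1\bigl(U\cap\pi^{-1}([y,z])\bigr)+\haus^1\bigl(U\cap\pi^{-1}([y',z])\bigr).
\]
We integrate over $z\in B(y,r)\subseteq B(y',2r)$ and apply Lemma~\ref{lem:segments} at $y$ and at $y'$. This yields $\omega_nr^n\dist(x,x')\leq Cmr^{n+1}$, that is,
\[
\dist(x,x')\leq Cm\,|\pi(x)-\pi(x')|.\qedhere
\]
\end{proof}

\subsection{Local degree and porosity}

On the rectifiable part, the local degree is computed by a chain rule; cf.\ \cite[Section 5]{CMMP}.

\begin{lemma}\label{lem:chain}
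Let $X$ be oriented, let $K\subseteq X$ be compact, and let $\rho,\pi\colon X\to\R^n$ and $\psi\colon\R^n\to\R^n$ be Lipschitz. Assume that $\rho|_K$ is bi-Lipschitz and that $\pi=\psi\circ\rho$ on $K$. If $K$ is not porous at $x\in K$ and $\psi$ has an invertible differential $A$ at $\rho(x)$, then the local degrees of $\rho$ and $\pi$ at $x$ are defined, and
\[
\deg(\pi,x)=\sgn(\det A)\deg(\rho,x).
\]
\end{lemma}

\begin{proof}
We may assume $\rho(x)=\pi(x)=0$. For $z\in X$ put $r=\dist(z,x)$ and let $z'\in K$ be a point nearest to $z$. By hypothesis $\dist(z,z')=o(r)$ as $z\to x$. Hence, for some $c>0$,
\[
|\rho(z)|=|\rho(z')|+o(r)\geq cr+o(r),\qquad
\pi(z)=\psi(\rho(z'))+o(r)=A\rho(z)+o(r).
\]
So $|\pi-A\rho|<|A\rho|$ on a punctured neighbourhood of $x$, and the linear homotopy from $\pi$ to $A\rho$ has no zero there.
\end{proof}

\section{Orientability of degree-regular metric manifolds}\label{sec:orientability}

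We first pass from an orientation to a cycle, and then from a cycle to a degree function. Comparing the two constructions proves the theorem.

\subsection{The current of an orientation}

Let $X$ be degree-regular with orientation $\ori$. Write $E$, up to a null set, as a disjoint union of compact sets $K_i$ with bi-Lipschitz maps $\rho_i\colon K_i\to\R^n$, and take extensions $\tilde\rho_i$ as in (R1). Put $\theta_i=\deg(\tilde\rho_i,\rho_i^{-1}(\cdot))$ on $\rho_i(K_i)$ and $\theta_i=0$ elsewhere. Then $\theta_i$ is measurable, and $|\theta_i|=1$ almost everywhere on $\rho_i(K_i)$. Define
\begin{equation}\label{eq:defT}
T^\ori=\sum_i(\rho_i^{-1})_\#\br{\theta_i}.
\end{equation}

\begin{proposition}\label{prop:existence}
The current $T=T^\ori$ belongs to $\mathcal I_{n,\loc}(X)$ and satisfies \eqref{eq:main}, \eqref{eq:formula} and $\spt(T)=X$. In particular, by \eqref{eq:formula}, it depends only on $\ori$, changes sign with $\ori$, and restricts on an open subset to the current of the induced orientation.
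\end{proposition}

\begin{proof}
By \eqref{eq:mass}, the summands in \eqref{eq:defT} have the mutually singular mass measures $\lambda_E\haus^n\rstr K_i$, whose sum is locally finite. Hence $T\in\mathcal I_{n,\loc}(X)$ and $\norm T=\lambda_E\haus^n\rstr E$.

To prove \eqref{eq:formula}, let $\psi_i\colon\R^n\to\R^n$ be a Lipschitz extension of $\pi\circ\rho_i^{-1}$. The area formula gives
\[
T(f,\pi)=\sum_i\int_{\R^n}\sum_{x\in K_i\cap\pi^{-1}(y)}f(x)\deg(\tilde\rho_i,x)\sgn\bigl(\det D\psi_i(\rho_i(x))\bigr)\,dy.
\]
The points at which $K_i$ is porous form a porous set, which is null by (R2) and so has null image under $\pi$. The points at which $\psi_i$ has no invertible differential have null image under $\psi_i$, by Rademacher's theorem and the area formula. Thus, for almost every $y$, Lemma~\ref{lem:chain} shows that each term of the inner sum equals $f(x)\deg(\pi,x)$. The sum over $i$ may be taken inside the integral, because $\sup|f|\cdot\#(\spt(f)\cap\pi^{-1}(y))$ has an integrable majorant by \eqref{eq:eilenberg}. We obtain \eqref{eq:formula} with the sum restricted to $x\in E$. By Proposition~\ref{prop:rectifiable}, the remaining terms vanish for almost every $y$.

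Next let $\pi=(f,\pi_2,\dots,\pi_n)$ be Lipschitz, with $\spt(f)\subseteq U\Subset X$. Then $\pi(\partial U)\subseteq\{y_1=0\}$, so $\deg(\pi,U,\cdot)$ is constant on each of the two open half-spaces $\{\pm y_1>0\}$. Both constants are zero, since $\pi(\overline U)$ is bounded. If $y_1\neq0$, the fibre $\pi^{-1}(y)$ lies in $\spt(f)$. Taking $\sigma=1$ on $\spt(f)$ and using \eqref{eq:formula} and \eqref{eq:sum}, we conclude that
\[
\partial T(f,\pi_2,\dots,\pi_n)=T(\sigma,\pi)=\int_{\{y_1\neq0\}}\deg(\pi,U,y)\,dy=0.
\]

Finally, let $U$ be a non-empty open set with compact closure in the domain of a chart $\varphi$. By (D2), a Lipschitz map $\pi$ close enough to $\varphi$ on $\overline U$ has $\deg(\pi,U,\cdot)$ constantly equal to $1$ or to $-1$ on some ball $B$ that misses $\pi(\partial U)$. Then $T(\chi_{U\cap\pi^{-1}(B)},\pi)\neq0$ by \eqref{eq:formula} and \eqref{eq:sum}, so $\norm T(U)>0$. This proves $\spt(T)=X$.
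\end{proof}

\subsection{The degree of a cycle}

In this subsection $X$ need not be orientable or degree-regular.

\begin{proposition}\label{prop:cycle}
Let $S$ be a locally integral $n$-cycle in a metric $n$-manifold $X$. There is a unique degree function $\deg_S$ such that
\begin{equation}\label{eq:degS}
\deg_S(\pi,U,y)=S\bigl(\chi_U\cdot(\eta\circ\pi),\pi\bigr)
\end{equation}
whenever $\pi\colon X\to\R^n$ is Lipschitz and $\eta\in C_c^\infty(\R^n)$ has integral one and is supported in a ball around $y$ that misses $\pi(\partial U)$. Moreover, $\deg_S$ determines $S$.
\end{proposition}

\begin{proof}
Let $\pi$ be Lipschitz and write $\pi_\#(S\rstr U)=\br\theta$ as in \eqref{eq:integer}. The right-hand side of \eqref{eq:degS} is then $\int\theta\eta$. If $\spt(f)$ misses $\partial U$, locality gives $\partial(S\rstr U)(f,\cdot)=\partial S(\chi_Uf,\cdot)=0$. Hence $\partial\br\theta$ vanishes outside $\pi(\partial U)$. Testing it on $h\in C_c^\infty(\R^n\setminus\pi(\partial U))$ and all coordinate functions but the $j$-th, we get $\int\theta\,\partial_jh=0$. So on each ball that misses $\pi(\partial U)$, the function $\theta$ is almost everywhere equal to a single integer. Thus \eqref{eq:degS} defines an integer that is independent of $\eta$ and locally constant in $y$.

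Suppose that $\pi^0,\pi^1$ are Lipschitz and that all the maps $\pi^t=(1-t)\pi^0+t\pi^1$, $t\in[0,1]$, omit $y$ on $\partial U$. By compactness, one $\eta$ serves for all $t$. By multilinearity and \eqref{eq:massbound}, the integer $\deg_S(\pi^t,U,y)$ depends continuously on $t$, so it is constant.

For an arbitrary admissible triple, choose a Lipschitz map $\pi'\colon X\to\R^n$ with
\begin{equation}\label{eq:approx}
|\pi'-\pi|<|\pi-y|\quad\text{on }\partial U,
\end{equation}
and set $\deg_S(\pi,U,y)=\deg_S(\pi',U,y)$. Condition \eqref{eq:approx} is convex in $\pi'$, so by the previous paragraph the choice does not matter. It is open in $(\pi,y)$, which gives (D2). For (D1), require the inequality in \eqref{eq:approx} on the compact set $Z=\overline U\setminus(U_1\cup U_2)$, which contains $\partial U$, $\partial U_1$ and $\partial U_2$. If $\eta$ is supported in a ball around $y$ that misses $\pi'(Z)$, then $\chi_U\cdot(\eta\circ\pi')=(\chi_{U_1}+\chi_{U_2})\cdot(\eta\circ\pi')$, and (D1) follows. Uniqueness is a consequence of (D2) and the density of Lipschitz maps.

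It remains to recover $S$. Let $f\geq0$ and $\pi$ be Lipschitz, with $\spt(f)$ compact, and put $U_t=\{f>t\}$. For all but countably many $t>0$ the set $\partial U_t\subseteq\{f=t\}$ is $\haus^n$-null. For such $t$, the multiplicity of $\pi_\#(S\rstr U_t)$ equals $\deg_S(\pi,U_t,\cdot)$ almost everywhere in $\R^n$. Therefore
\[
S(f,\pi)=\int_0^\infty S(\chi_{U_t},\pi)\,dt=\int_0^\infty\!\int_{\R^n}\deg_S(\pi,U_t,y)\,dy\,dt.\qedhere
\]
\end{proof}

\subsection{Orientations and cycles}

We can now prove a more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:precise}
Let $X$ be a degree-regular metric $n$-manifold.
\begin{itemize}
\item[(a)] If $X$ is connected and $S\neq0$ is a locally integral $n$-cycle, then $S=kT^\ori$ for some orientation $\ori$ of $X$ and some integer $k\geq1$.
\item[(b)] The map $\ori\mapsto T^\ori$ is a bijection from the set of orientations of $X$ onto the set of currents in $\mathcal I_{n,\loc}(X)$ that satisfy \eqref{eq:main}.
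\end{itemize}
\end{theorem}

\begin{proof}
By a \emph{cell} we mean an open set $W\subseteq X$ homeomorphic to $\R^n$, together with an orientation of $W$. A cell is degree-regular, so Proposition~\ref{prop:existence} provides a cycle $T_W$ on $W$. By \eqref{eq:formula} and \eqref{eq:sum}, the Brouwer degree of $W$ satisfies \eqref{eq:degS} for this cycle. Hence $\deg_{T_W}=\deg$.

(a) By Lemma~\ref{lem:unique}, there is $k_W\in\Z$ with $\deg_{S|_W}=k_W\deg=\deg_{k_WT_W}$. Since a cycle is determined by its degree function,
\[
S|_W=k_WT_W.
\]
Let $x$ lie in two cells $W$ and $W'$. Near $x$ we have $T_W=T_{W'}$ if their orientations agree at $x$, and $T_W=-T_{W'}$ otherwise. These currents have full support, so $k_W=k_{W'}$ in the first case and $k_W=-k_{W'}$ in the second. As $X$ is connected, $k=|k_W|$ is independent of $W$, and $k\geq1$ because $S\neq0$. The cells with $k_W=k$ cover $X$, and their orientations agree on overlaps. They define an orientation $\ori$, and $S=kT^\ori$ on each of them, hence on $X$.

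(b) The map is well defined by Proposition~\ref{prop:existence}. Two distinct orientations are opposite on some component of $X$. Their currents are opposite and non-zero there, so the map is injective. Now let $T\in\mathcal I_{n,\loc}(X)$ satisfy \eqref{eq:main}. For every cell $W$ we have $\norm T(W)=\norm{T_W}(W)>0$, so $T$ is non-zero on every component of $X$. By (a), on each component $T$ is $k$ times the current of an orientation, for some $k\geq1$. Comparing mass measures gives $k=1$. These orientations together form an orientation $\ori$ of $X$ with $T=T^\ori$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two assertions follow from Theorem~\ref{thm:precise}(b). If $X$ is connected and oriented by $\ori$, its only orientations are $\pm\ori$, and $T^{-\ori}=-T^\ori$. The last assertion therefore follows from Theorem~\ref{thm:precise}(a).
\end{proof}

\end{document}
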